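\documentclass[aps,pre,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\fluc}{\mathrm{fluc}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\diss}{\mathrm{diss}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\flex}{\mathrm{flex}}
\newcommand{\tors}{\mathrm{tors}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Temperature and dissipation profiles of a heated cantilever from a single thermal noise spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When heat flows through a mechanical resonator, each mode fluctuates at an average of the temperature field weighted by the local dissipation. Neither field is directly observed, so this extension of the Fluctuation-Dissipation Theorem (FDT) is usually evaluated with assumed or simulated profiles. We show that for a cantilever, within the beam model used in the experiments, both fields can be read from the noise spectrum itself. The tool is a closed formula which recovers an arbitrary profile from its averages over the flexural and torsional modes. Neither family suffices alone, while together they give a stable inversion, with an explicit error of order $N^{-3/2}$ for $N$ modes of each family. If the distributed damping has the same shape for all modes and a known frequency dependence, one spectrum determines the temperature profile, the damping profile and the clamping loss of every mode. No heat equation, uniform material or power ramp is needed. We then determine exactly what frequencies and linewidths predict about the fluctuations, and derive a sum rule which tests the model with no adjustable parameter.
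\end{abstract}

\maketitle

\section{Introduction}

A mechanical system which can lose energy to its surroundings is also shaken by them. This thermal noise sets the floor of force sensors and of gravitational wave detectors~\cite{Saulson1990}. In equilibrium, the Fluctuation-Dissipation Theorem (FDT) predicts it from the temperature and the measured response, wherever the losses may be located.

Under a steady heat flux their location matters: each mode fluctuates at the average of the temperature field weighted by its own dissipation density~\cite{Geitner2017,Komori2018,Fontana2020}. Fontana \emph{et al.}~\cite{Fontana2021} studied an extreme case, a silicon cantilever with its base below 20~K and its tip heated up to melting. They resolved up to nine flexural and seven torsional modes, found far less noise than the mean temperature suggests, and attributed this to a combination of clamping losses and distributed damping. The explanation remained qualitative. The dissipation profile could not be extracted from the linewidths, and the temperature profile came from a simulation with poorly known parameters.

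Later work made progress by modelling these profiles. Fontana and Bellon~\cite{Fontana2023} predicted the noise from linewidths recorded along a power ramp. They assumed a linear temperature profile, a uniform material and a loss angle quadratic in temperature, and treated the damping as either located at the clamp or distributed. Pottier \emph{et al.}~\cite{Pottier2021} obtained temperature profiles from frequency shifts with the help of the heat equation. Shaniv \emph{et al.}~\cite{Shaniv2023} mapped the temperature of a membrane by combining engineered localised modes with a finite element model. In equilibrium, Yamamoto \emph{et al.}~\cite{Yamamoto2007} noted that correlations between modes, observed at several points, carry information on the loss distribution.

Recovering a profile without such a model is an inverse spectral problem, for which one spectrum is generally not enough. The classical remedy is to measure again with other boundary conditions~\cite{Borg1946,Barcilon1982}. In damage detection, frequency shifts are read as generalised Fourier coefficients of the stiffness, and one either confines the unknown to half of the beam~\cite{Morassi2007} or adds antiresonances~\cite{Dilena2010}. Inertial imaging superposes squared mode shapes to obtain the moments of an adsorbed mass~\cite{Hanay2015}. We borrow from these works the ideas of a second spectrum and of superposing modal weights.

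Here we show that a cantilever carries its own second spectrum: torsion supplies exactly the information that flexion lacks. We solve the joint inversion in closed form, which to our knowledge has not been done, and bound its error. The split between clamping and distributed losses proposed in Ref.~\cite{Fontana2021} then becomes a quantity determined by the spectrum, for a nonlinear temperature profile and a non-uniform material.

We first state the model and its hypotheses. We then give the inversion formula and its consequences for thermal noise, and discuss their limits. The longer derivations are in the appendices.

\section{Methods}

We consider a rectangular cantilever clamped at $x=0$ and free at $x=1$, in units of its length. Flexural modes are labelled by $n\geq1$, torsional modes by $m\geq1$, and $k$ stands for a mode of either family. As in Refs.~\cite{Fontana2021,Fontana2023}, the resonances are narrow and well separated, and the mode shapes are those of the unheated beam.

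The flexural wave numbers $\alpha_n$ are the positive roots of $1+\cos\alpha\cosh\alpha=0$. The mode shapes are $h_n-c_n$, with
\begin{equation}\label{eq.modes}
\begin{split}
h_n(x)&=\cosh\alpha_nx-\sigma_n\sinh\alpha_nx,\\
c_n(x)&=\cos\alpha_nx-\sigma_n\sin\alpha_nx,
\end{split}
\end{equation}
and $\sigma_n=(\cos\alpha_n+\cosh\alpha_n)/(\sin\alpha_n+\sinh\alpha_n)$. The torsional shapes are $\sin\gamma_mx$, with $\gamma_m=(m-\frac12)\pi$. The strain energy densities, of unit integral, are respectively
\begin{equation}\label{eq.weights}
w_n=(h_n+c_n)^2,\qquad v_m=1+\cos2\gamma_mx .
\end{equation}
The modal averages of a profile $g(x)$ are $\langle g\rangle_n=\int_0^1\d x\,g\,w_n$ and $\langle g\rangle_m=\int_0^1\d x\,g\,v_m$. We write $\bar g$ for its mean, and $\|\cdot\|$ for the $L^2(0,1)$ norm of a function or the $\ell^2$ norm of a sequence. Functions are called even or odd with respect to $x=\frac12$.

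\subsection{Temperature}

The base is held at $T^\mn$. The excess $\Delta T(x)=T(x)-T^\mn$ is continuous, vanishes at $x=0$ and is positive elsewhere. Its shape is otherwise arbitrary. Let $\delta_Y(T)$ and $\delta_S(T)$ be the relative changes of the Young and shear moduli from their values at $T^\mn$. To first order, the Rayleigh quotient gives the frequency shifts $\nu_k\equiv2\Delta f_k/f_k^0$ as
\begin{equation}\label{eq.shift}
\nu_n=\langle\delta_Y(T)\rangle_n,\qquad \nu_m=\langle\delta_S(T)\rangle_m .
\end{equation}
Our first hypothesis is:
\begin{quote}
(H1) $\delta_Y$ is a known, continuous and strictly monotonic function, and $\delta_S=r\,\delta_Y$ with a constant $r>0$.
\end{quote}
The function $\delta_Y$ is calibrated at uniform temperature~\cite{Fontana2021}. We show below that $r$ can be read from the data, and that exact proportionality is not essential.

\subsection{Thermal fluctuations}

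The fluctuation temperature $T_k^\fluc$ of a mode is its stiffness times its mean square amplitude, divided by $k_B$. We take as given the extended equipartition relation~\cite{Geitner2017,Komori2018,Fontana2020}. It states that if the material is in local equilibrium and the motion does not act back on the heat flux, then
\begin{equation}\label{eq.EP}
T_k^\fluc=\int_0^1\d x\,T(x)\,w_k^\diss(x),
\end{equation}
where $w_k^\diss$ is the power density dissipated by mode $k$, normalised to unit integral.

\subsection{Dissipation}

Following Ref.~\cite{Fontana2021}, the loss angle $\varphi_k=1/Q_k$ contains a distributed part and a clamping part $\varphi_k^\cl\geq0$. The latter is located at $x=0$, is unaffected by the heating, and may depend on the mode in any way.

If each mode saw an unrelated damping profile, its width and amplitude could not determine that profile. Some link between modes is therefore unavoidable, and we assume:
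\begin{quote}
(H2) The local loss angle seen by mode $k$ is $\rho_k\varphi(x)$, where the factors $\rho_k>0$ are known and $\varphi\geq0$ is an arbitrary integrable function.
\end{quote}
For structural damping~\cite{Saulson1990} $\rho_k$ is constant in each family, and for viscous internal friction it is proportional to $f_k$. The profile $\varphi$ may depend on position and on the heating in any manner.

We divide the torsional shifts by $r$ and the loss angles by $\rho_k$, and omit these factors from now on. The model becomes
\begin{align}
\varphi_k&=\varphi_k^\cl+\langle\varphi\rangle_k,\label{eq.loss}\\
X_k&\equiv\varphi_k\,(T_k^\fluc-T^\mn)=\langle\Delta T\,\varphi\rangle_k.\label{eq.X}
\end{align}
The second line is Eq.~\eqref{eq.EP}. The clamp drops out of the excess noise $X_k$ because it sits at $T^\mn$. Equations~\eqref{eq.shift}, \eqref{eq.loss} and \eqref{eq.X} thus pose the same problem: to find a profile from its modal averages.

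\section{Results}

\emph{Inversion formula.} For an integrable profile $g$ we set $F_n=\langle g\rangle_n$, $G_m=\langle g\rangle_m$ and
\begin{equation}
d_n=F_n-\bar g,\qquad e_m=G_m-\bar g .
\end{equation}
Both $F_n$ and $G_m$ tend to $\bar g$ at high mode number (Appendix~\ref{app.inversion}), so the data fix $\bar g$, $d$ and $e$.

Since $v_m-1$ is odd, torsion sees only the mean and the odd part of $g$. Far from the ends $w_n-1\approx-\sin2\gamma_nx$, which is even, so flexion should supply the rest. The difficulty is that the flexural modes have boundary layers, which mix the two parities and fill the whole beam at low $n$. They can be removed exactly. Let $\beta_j=j\pi$ and $s_j=[\cosh\beta_j+(-1)^j]/\sinh\beta_j$ for $j\geq1$, and define
\begin{equation}\label{eq.ab}
a_{jn}=\frac{4s_j\beta_j^3}{\beta_j^4-\alpha_n^4},\qquad
b_{jm}=\frac{4s_j\beta_j^3}{\beta_j^4+4\gamma_m^4}.
\end{equation}
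We prove in Appendix~\ref{app.inversion} that, uniformly on $[0,1]$,
\begin{equation}\label{eq.identity}
\cos2\beta_jx=\sum_na_{jn}(w_n-1)-2\sum_mb_{jm}(v_m-1).
\end{equation}
Integrating against $g$ gives all the cosine coefficients $\hat g_l=\int_0^1\d x\,g\cos l\pi x$:
\begin{equation}\label{eq.inversion}
\hat g_{2m-1}=e_m,\qquad
\hat g_{2j}=\sum_na_{jn}d_n-2\sum_mb_{jm}e_m .
\end{equation}
This is our main result: \emph{the flexural and torsional averages together determine any integrable profile}. It also covers point defects. If $g$ is a finite measure with no atom at the ends, its total mass is the limit of $M^{-1}\sum_{m\leq M}G_m$ by dominated convergence, and Eq.~\eqref{eq.inversion} is unchanged.

The formula can be checked by hand. For $g=x^2$, Table~I of Ref.~\cite{Pottier2021} lists $F_n=0.062$, $0.225$, $0.295$ and $0.313$, while $\bar g=1/3$ and $e_m=-1/(2\gamma_m^2)$. The first weights are $a_{1n}=1.3375$, $-0.2931$, $-0.0307$, $-0.0078$ and $b_{1m}=0.9342$, $0.0550$, $0.0074$, $0.0019$. They give $\hat g_2\approx0.051$, against the exact value $1/(2\pi^2)\approx0.0507$.

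\emph{Every mode is needed.} Consider the square integrable functions
\begin{equation}\label{eq.dual}
\begin{split}
U_n(x)&=2\sum_ja_{jn}\cos2\beta_jx,\\
Z_m(x)&=2\cos2\gamma_mx-4\sum_jb_{jm}\cos2\beta_jx .
\end{split}
\end{equation}
Each has average 1 in its own mode and 0 in all other modes of both families (Appendix~\ref{app.inversion}). A missing mode therefore leaves exactly one component of a square integrable profile undetermined.

In particular, flexion is blind to $u=Z_1-Z_2$, which is continuous since $b_{j1}-b_{j2}=O(j^{-5})$. Torsion is blind to $u=\cos2\pi x$. For small $\varepsilon$, the positive loss profiles $\varphi_0(1\pm\varepsilon u)$ thus give identical linewidths throughout one family. Their noise differs for some increasing temperature profile. Otherwise $\langle\Delta T\,u\rangle_k$ would vanish, by linearity, for every smooth $\Delta T$ with $\Delta T(0)=0$, which forces $u=0$.

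\emph{Stability.} Appendix~\ref{app.bounds} shows that the matrices~\eqref{eq.ab} have operator norms $\|a\|\leq3.1$ and $\|b\|\leq2.6$. Parseval's identity reads $\|g-\bar g\|^2=2\|e\|^2+2\|ad-2be\|^2$, hence
\begin{equation}\label{eq.stability}
\|g-\bar g\|\leq4.4\,\|d\|+7.5\,\|e\| .
\end{equation}
The amplification of errors is bounded however many modes are used.

With only $N\geq4$ modes of each family, we estimate $\bar g$ by $G_N$ and set
\begin{equation}\label{eq.gN}
\begin{split}
g^{(N)}=G_N&+\sum_{n\leq N}(F_n-G_N)\,U_n\\
&+\sum_{m\leq N}(G_m-G_N)\,Z_m .
\end{split}
\end{equation}
We call $g$ regular if it is absolutely continuous and $V=|g'(0)|+|g'(1)|+\mathrm{Var}(g')$ is finite, where Var is the total variation. This allows the kinks created by laser spots. For a regular profile,
\begin{equation}\label{eq.finite}
\|g-g^{(N)}\|\leq\frac{3V}{4N^{3/2}}+\eta_0+4.4\,\eta_F+7.5\,\eta_G .
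\end{equation}
Here $\eta_0$ is the error on $G_N$, and $\eta_F$ and $\eta_G$ are the $\ell^2$ errors on the two sets of differences in Eq.~\eqref{eq.gN}. For $N=7$ and a linear ramp, the first term is about 8\% of the height of the ramp.

Uniqueness also survives when the two families probe somewhat different profiles. Suppose that torsion averages a known function $\Psi(x,g(x))$, with $0<r_-\leq\partial\Psi/\partial g\leq r_+$. A square integrable $g$ is still determined if $r_+/r_-\leq1.47$ (Appendix~\ref{app.bounds}). This covers a calibrated $\delta_S$ which is not proportional to $\delta_Y$.

\emph{Profiles and clamping losses.} Under (H1) and (H2), the positions, widths and areas of the peaks of one spectrum determine all the unknowns of the model:
\begin{enumerate}
\item Equation~\eqref{eq.inversion} applied to the shifts $\nu_k$ gives $\delta_Y(T(x))$, hence $T(x)$.
\item Applied to the excess noises $X_k$, it gives $\Delta T(x)\varphi(x)$, hence $\varphi(x)$ for $x>0$.
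\item Equation~\eqref{eq.loss} gives $\varphi_k^\cl=\varphi_k-\langle\varphi\rangle_k$ for each mode.
\end{enumerate}
The weights $w_k^\diss$ of Eq.~\eqref{eq.EP} follow. The conductivity, the emissivity, the absorbed power and the positions of the lasers never enter. Step 1 does not use (H2).

An unknown constant factor between the two families is harmless in steps 1 and 2. Both profiles have a fixed sign, so their means are nonzero unless they vanish identically. The factor is then the ratio of the high mode limits of the two families.

\emph{Predicting the noise.} Once one heated spectrum has fixed the $\varphi_k^\cl$, consider any other heating of the same sample. Its shifts give $T(x)$, and the averages $\varphi_k-\varphi_k^\cl$ give $\varphi(x)$. Equation~\eqref{eq.X} then predicts every $T_k^\fluc$ from frequencies and linewidths, with no free parameter.

A reference spectrum is not needed if the clamping loss has a single unknown value in each family. The loss angles then tend to limits $\varphi_\infty^\flex$ and $\varphi_\infty^\tors$. Inserting $d_n=\varphi_n-\varphi_\infty^\flex$ and $e_m=\varphi_m-\varphi_\infty^\tors$ in Eq.~\eqref{eq.inversion} gives $\tilde\varphi=\varphi-\bar\varphi$, and
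\begin{equation}\label{eq.prediction}
T_k^\fluc=T^\mn+\frac{\langle\Delta T\,\tilde\varphi\rangle_k+\bar\varphi\,\langle\Delta T\rangle_k}{\varphi_k}.
\end{equation}
Only $\bar\varphi$, common to all modes, remains unknown. The distributed and clamping losses are non-negative if and only if
\begin{equation}\label{eq.segment}
-\operatorname{ess\,inf}\tilde\varphi\;\leq\;\bar\varphi\;\leq\;\min(\varphi_\infty^\flex,\varphi_\infty^\tors).
\end{equation}
All values in this interval give the same frequencies and linewidths, since a uniform loss can be traded against clamping losses in Eq.~\eqref{eq.loss}. Equations~\eqref{eq.prediction} and \eqref{eq.segment} thus describe \emph{exactly} the noise levels compatible with the mechanical response. The amplitude of any one mode fixes all the others.

\emph{Sum rules.} For a regular profile we find (Appendix~\ref{app.bounds})
\begin{equation}\label{eq.trace}
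\sum_nd_n=2\sum_me_m=\frac{g(0)-g(1)}{2},
\end{equation}
a trace formula of the Gelfand--Levitan type~\cite{Gelfand1953,Nazarov2012}. For the shifts it gives the tip temperature from flexion alone:
\begin{equation}\label{eq.tip}
\delta_Y(T(1))=2\sum_n(\nu_\infty^\flex-\nu_n).
\end{equation}
For the excess noise, if $\Delta T\varphi$ is regular and nonzero, it gives
\begin{equation}\label{eq.sumrule}
\sum_n\Big(1-\frac{X_n}{X_\infty^\flex}\Big)=2\sum_m\Big(1-\frac{X_m}{X_\infty^\tors}\Big).
\end{equation}
This relation contains neither profile, no clamping loss and no calibration of the elastic moduli. It is a joint test of Eq.~\eqref{eq.EP}, of (H2) and of the beam model. The tails of these series are $O(1/N)$.

\section{Discussion}

The extended FDT relates the noise of a heated resonator to two fields, of which the dissipation profile has been regarded as inaccessible in general~\cite{Fontana2021,Fontana2023}. For a cantilever obeying (H1) and (H2), both fields are contained in quantities that these experiments already record.

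On the theoretical side, our prediction needs none of the three assumptions of Ref.~\cite{Fontana2023}: a linear temperature profile, a uniform material and a quadratic loss law. It also separates clamping from distributed losses when both are present, which is the situation of Ref.~\cite{Fontana2021}. The price is (H2), whereas Ref.~\cite{Fontana2023} fits each mode separately. This hypothesis can fail, for instance near a relaxation peak whose frequency moves with temperature, or when a mechanism acts on flexion only. Step 1 remains valid in such cases. It supplies the moments $\langle\Delta T^p\rangle_k$ on which the mode by mode fit relies, and so frees that method from its linear profile.

On the experimental side, we have analysed no measurements, and three limits should be kept in mind. First, statements about infinitely many modes concern the model. Thermal expansion~\cite{Pottier2021}, the finite width of the beam and the distortion of the modes by the heating all modify the averages, the last two increasingly at high mode number. For a real sample the relevant result is Eq.~\eqref{eq.finite}, with these effects counted in the errors $\eta$, which we have not estimated.

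Second, the bounds apply in mean square to $\delta_Y(T)$ and $\Delta T\varphi$. Converting them to $T$ and $\varphi$ loses accuracy where $\d\delta_Y/\d T$ or $\Delta T$ is small. With noisy data, losses in a cold region next to the base cannot be told apart from clamping losses.

Third, the modes $n=1$, $n=5$ and $m=5$ were discarded in Ref.~\cite{Fontana2021}, and Eq.~\eqref{eq.dual} gives the three components lost as a result. The large weight $a_{11}$ makes the first flexural mode especially valuable in a future measurement.

In summary, the flexural and torsional resonances of a cantilever form a complete set of probes of its length, with no redundant member and an explicit, stable inverse. A single noise spectrum then locates both the heat and the losses. Extending the inversion to plates and to mode shapes modified by the heating remains open.

\section*{Data availability}
No experimental or simulated data were produced for this work.

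\appendix

\section{Inversion formula}\label{app.inversion}

We first expand $w_n$ in cosines, then sum over modes with a residue calculation.

\emph{Cosine series.} We drop the index $n$ and set $\epsilon=(-1)^{n+1}$. The root $\alpha$ lies between $(n-1)\pi$ and $n\pi$, and $\cos\alpha=-1/\cosh\alpha$. Therefore
\begin{equation}\label{eq.roots}
\sin\alpha=\epsilon\tanh\alpha,\qquad \sigma=\frac{\sinh\alpha}{\cosh\alpha+\epsilon}.
\end{equation}
With $\alpha_1\approx1.875$ and $\alpha_2\approx4.694$, this gives $0<\sigma<1.02$, $|\alpha_n-\gamma_n|<0.31$ and $\alpha_n>0.99\gamma_n$ for all $n$.

At $x=0$ we have $h=c=1$ and $h'=c'=-\alpha\sigma$. At $x=1$, Eq.~\eqref{eq.roots} gives $h=-c=\epsilon$ and $h'=-c'=\epsilon\alpha\sigma$. Since $h''=\alpha^2h$ and $c''=-\alpha^2c$, it follows that
\begin{equation}
h(1-x)=\epsilon h(x),\qquad c(1-x)=-\epsilon c(x).
\end{equation}
The convex functions $|h|$ and $|h'|$ are largest at the ends, and $c$ has amplitude $\sqrt{1+\sigma^2}$. Thus
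\begin{equation}\label{eq.sup}
|h|\leq1,\quad |h'|<1.02\,\alpha,\quad |c|,\ |c'|/\alpha<1.43,
\end{equation}
and $0\leq w_n<6$ for all $n$.

Write $w-1=p+q$, where $p=h^2+c^2-1$ is even and $q=2hc$ is odd. The constant terms of $h^2$ and $c^2$ are $(1\mp\sigma^2)/2$. Hence $p$ is a combination of $e^{\pm2\alpha x}$ and $e^{\pm2i\alpha x}$, while $q$ is a combination of $e^{(\pm1\pm i)\alpha x}$. This gives
\begin{equation}\label{eq.pq}
p''''=16\alpha^4p,\qquad q''''=-4\alpha^4q .
\end{equation}
We have $p'(0)=q'(0)=-4\alpha\sigma$. The third derivatives $p'''=8\alpha^2(hh'-cc')$ and $q'''=4\alpha^2(hc'-h'c)$ vanish at both ends.

By parity, $\hat p_l=0$ for odd $l$ and $\hat q_l=0$ for even $l$. In the other cases, let $u$ be $p$ or $q$ and write Eq.~\eqref{eq.pq} as $u''''=\Lambda u$. Four integrations by parts give
\begin{equation}
\Lambda\hat u_l=(l\pi)^4\hat u_l-(l\pi)^2\big[u'\cos l\pi x\big]_0^1,
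\end{equation}
and the bracket equals $-2u'(0)=8\alpha\sigma$. The case $l=0$ confirms that $w$ has unit integral. The remaining cases give
\begin{equation}\label{eq.series}
\begin{split}
w_n-1=4\alpha_n\sigma_n\Big[&\sum_j\frac{\beta_j^2\cos2\beta_jx}{\beta_j^4-\alpha_n^4}\\
&+\sum_m\frac{4\gamma_m^2\cos2\gamma_mx}{4\gamma_m^4+\alpha_n^4}\Big].
\end{split}
\end{equation}
Each coefficient tends to zero as $n\to\infty$. The $w_n$ are uniformly bounded and cosine polynomials are dense in $L^1$, so $F_n\to\bar g$ for every integrable $g$. The limit $G_m\to\bar g$ is the Riemann--Lebesgue lemma.

\emph{Sums over modes.} Define
\begin{equation}
R(\lambda)=\frac{z^{-2}\sin z\sinh z}{1+\cos z\cosh z},\qquad\lambda=z^4 .
\end{equation}
The numerator and denominator are invariant under $z\to iz$, so they are entire in $\lambda$. The zeros of the numerator are the $\beta_j^4$. Those of the denominator are the eigenvalues $\alpha_n^4$ of the self-adjoint clamped-free problem. By Eq.~\eqref{eq.roots}, the $z$ derivative of the denominator at $\alpha_n$ is $-\sin\alpha_n\sinh\alpha_n/\sigma_n$. Using $\d\lambda=4z^3\d z$, we find
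\begin{equation}\label{eq.residues}
\operatorname*{Res}_{\lambda=\alpha_n^4}R=-4\alpha_n\sigma_n,\qquad
R'(\beta_j^4)=\frac{1}{4s_j\beta_j^5}.
\end{equation}
At $z=(1+i)\gamma_m$, the condition $\cos\gamma_m=0$ gives $\sin z\sinh z=i\cosh^2\gamma_m$ and $\cos z\cosh z=\sinh^2\gamma_m$. As $z^2=2i\gamma_m^2$,
\begin{equation}\label{eq.link}
R(-4\gamma_m^4)=\frac{1}{2\gamma_m^2}.
\end{equation}
This value ties the torsional wave numbers to the flexural problem.

Let $K=(J+\frac14)\pi$ with $J$ a large integer, and let $z$ run along $\operatorname{Re}z=K$, $|\operatorname{Im}z|\leq K$. Then $\zeta=z^4$ circles the origin once, on a contour of length $O(K^4)$ with $K^4\leq|\zeta|\leq4K^4$. On it $|\tan z|=1$, $|\cos z|\geq1/\sqrt2$ and $|\cosh z|\geq\sinh K$, and $\tanh z\to1$ uniformly as $J\to\infty$. Hence $|R(\zeta)|\,|\zeta|^{1/2}\to1$, and the contour integrals of $R(\zeta)^{\pm1}/[(\zeta-\lambda)(\zeta-\mu)]$ tend to zero. The residue theorem yields
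\begin{align}
\sum_n\frac{4\alpha_n\sigma_n}{(\alpha_n^4-\lambda)(\alpha_n^4-\mu)}&=\frac{R(\lambda)-R(\mu)}{\lambda-\mu},\label{eq.sum1}\\
\sum_j\frac{4s_j\beta_j^5}{(\beta_j^4-\lambda)(\beta_j^4-\mu)}&=\frac{R(\mu)^{-1}-R(\lambda)^{-1}}{\lambda-\mu},\label{eq.sum2}
\end{align}
for $\lambda$ and $\mu$ away from the poles. At $\lambda=\mu$ the right-hand sides are read as limits.

\emph{Proof of Eq.~\eqref{eq.identity}.} At fixed $j$, we have $a_{jn}=O(n^{-4})$ and $b_{jm}=O(m^{-4})$, so both series converge uniformly. We may thus compute the cosine coefficients of $S_j=\sum_na_{jn}(w_n-1)$ term by term. Its mean is zero.

By Eqs.~\eqref{eq.series} and \eqref{eq.sum1}, the coefficient of $\cos2\beta_ix$ in $S_j$ is
\begin{equation}
4s_j\beta_j^3\beta_i^2\,\frac{R(\beta_j^4)-R(\beta_i^4)}{\beta_j^4-\beta_i^4}.
\end{equation}
It vanishes for $i\neq j$, and equals $4s_j\beta_j^5R'(\beta_j^4)=1$ for $i=j$. By Eq.~\eqref{eq.link}, the coefficient of $\cos2\gamma_mx=v_m-1$ is
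\begin{equation}
-16s_j\beta_j^3\gamma_m^2\,\frac{R(\beta_j^4)-R(-4\gamma_m^4)}{\beta_j^4+4\gamma_m^4}=2b_{jm}.
\end{equation}
The two sides of Eq.~\eqref{eq.identity} are continuous and have the same cosine coefficients, so they are equal.

\emph{Averages of $U_n$ and $Z_m$.} Their coefficients are $O(1/j)$, so they are square integrable. Their torsional averages follow from the orthogonality of the cosines. For flexion we use Eq.~\eqref{eq.sum2} with $\lambda=\alpha_n^4$, and with $\mu=\alpha_{n'}^4$ or $\mu=-4\gamma_m^4$:
\begin{equation}
\begin{split}
\sum_j\frac{\beta_j^2a_{jn'}}{\beta_j^4-\alpha_n^4}&=\frac{\delta_{nn'}}{4\alpha_n\sigma_n},\\
\sum_j\frac{\beta_j^2b_{jm}}{\beta_j^4-\alpha_n^4}&=\frac{2\gamma_m^2}{4\gamma_m^4+\alpha_n^4}.
\end{split}
\end{equation}
Equation~\eqref{eq.series} then gives $\langle U_{n'}\rangle_n=\delta_{nn'}$ and $\langle Z_m\rangle_n=0$.

\section{Error bounds and sum rule}\label{app.bounds}

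\emph{Matrix norms.} We use Schur's test~\cite{Halmos1978}. If a matrix $A\geq0$ and positive weights $\xi_m$, $\chi_j$ satisfy $\sum_mA_{jm}\xi_m\leq C_1\chi_j$ and $\sum_jA_{jm}\chi_j\leq C_2\xi_m$, then $\|A\|\leq\sqrt{C_1C_2}$.

Let $y_m=m-\frac12$ and $A_{jm}=j^{-1}\kappa(y_m/j)$. Suppose that $\kappa$ is positive and decreasing, and that $t^{3/2}\kappa(t)$ is unimodal with maximum $M$. Set $I=\int_0^\infty\d t\,t^{-1/2}\kappa(t)$. Since $y_1^{-1/2}=2\sqrt{y_1}$ and $y_m^{-1/2}\leq2(\sqrt{y_m}-\sqrt{y_{m-1}})$, we have $\sum_{y_m\leq t}y_m^{-1/2}\leq2\sqrt t$ for all $t$. Summation by parts gives
\begin{equation}
\sum_mA_{jm}\,y_m^{-1/2}\leq I\,j^{-1/2}.
\end{equation}
The sum of a unimodal function over the positive integers is at most its integral plus its maximum, so
\begin{equation}
\sum_jA_{jm}\,j^{-1/2}\leq Iy_m^{-1/2}+My_m^{-3/2}\leq\frac{I+2M}{\sqrt{y_m}}.
\end{equation}
Therefore
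\begin{equation}\label{eq.schur}
\|A\|\leq\sqrt{I(I+2M)} .
\end{equation}

For $\kappa=1/(1+4t^4)$ we have $b_{jm}=(4s_j/\pi)A_{jm}$, with $s_j\leq\coth\pi<1.004$. Here $I=2^{-1/4}\pi/[4\sin(\pi/8)]<1.73$ and $M=\frac58(3/20)^{3/8}<0.31$. This proves $\|b\|\leq2.6$.

Next, write $a_{jn}=s_jD_j(\alpha_n)$ with $D_j(z)=4\beta_j^3/(\beta_j^4-z^4)$, and split
\begin{equation}
\begin{split}
D_j(\alpha_n)={}&\frac{2\beta_j}{\beta_j^2-\gamma_n^2}+\frac{2\beta_j}{\beta_j^2+\gamma_n^2}\\
&+\big[D_j(\alpha_n)-D_j(\gamma_n)\big].
\end{split}
\end{equation}
The first term equals $2\int_0^1\d x\sin\beta_jx\cos\gamma_nx$. It connects two orthonormal bases and has norm 1. The second is $(2/\pi)A_{jn}$ with $\kappa=1/(1+t^2)$, for which $I=\pi/\sqrt2$ and $M=3^{3/4}/4$. By Eq.~\eqref{eq.schur} its norm is below $1.75$.

For the third, the inequality of arithmetic and geometric means gives, for $z>0$,
\begin{equation}
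0\leq D_j'(z)=\frac{16\beta_j^3z^3}{(\beta_j^4-z^4)^2}\leq\frac1{(\beta_j-z)^2}.
\end{equation}
Hence $\sum_jD_j'(z)\leq1/\sin^2z$. No multiple of $\pi$ lies between $\gamma_n$ and $\alpha_n$. Integrating over this interval bounds the $\ell^1$ norm of column $n$ by $|\cot\alpha_n|=1/\sinh\alpha_n$. The Hilbert--Schmidt norm of the third term is thus at most $(\sum_n\sinh^{-2}\alpha_n)^{1/2}<0.32$. Altogether $\|a\|\leq1.004\times3.07<3.1$.

\emph{Finite number of modes.} Let $g$ be regular, and let $W$ be smooth with $W'(0)=W'(1)=0$. Two integrations by parts give $|\int_0^1\d x\,gW''|\leq V\sup|W|$. For torsion we take $W=-\cos(2\gamma_mx)/(4\gamma_m^2)$. For flexion, by Eq.~\eqref{eq.pq}, we may take $p''/(16\alpha^4)-q''/(4\alpha^4)$ plus any constant, that is
\begin{equation}
W=\frac{h'^2+c'^2-4h'c'}{4\alpha^4}+\text{const}.
\end{equation}
The numerator equals $(c'-2h')^2-3h'^2$. By Eq.~\eqref{eq.sup} it lies between $-3.13\,\alpha^2$ and $8.92\,\alpha^2$. Centring this range gives $\sup|W|\leq1.51/\alpha^2$, so
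\begin{equation}\label{eq.decay}
|d_n|\leq\frac{1.6\,V}{\gamma_n^2},\qquad|e_m|\leq\frac{V}{4\gamma_m^2}.
\end{equation}

With exact data, Eq.~\eqref{eq.gN} is the inversion~\eqref{eq.inversion} with three changes. The mean is shifted by $e_N$, the first $N$ entries of $d$ and $e$ are shifted by $-e_N$, and the later entries are set to zero. For $N\geq4$ we have $|e_N|\leq0.0331\,VN^{-2}\leq0.017\,VN^{-3/2}$. By convexity, $\sum_{n>N}\gamma_n^{-4}\leq1/(3\pi^4N^3)$. The changes $\Delta d$ and $\Delta e$ therefore obey
\begin{equation}
\begin{split}
\|\Delta d\|^2&=Ne_N^2+\sum_{n>N}d_n^2\leq(0.1\,V)^2N^{-3},\\
\|\Delta e\|^2&=Ne_N^2+\sum_{m>N}e_m^2\leq(0.037\,V)^2N^{-3}.
\end{split}
\end{equation}
The bound~\eqref{eq.stability} holds for the function built by Eq.~\eqref{eq.inversion} from any two $\ell^2$ sequences. Since $0.017+4.4\times0.1+7.5\times0.037<3/4$, it gives the first term of Eq.~\eqref{eq.finite}. Applied to the errors on the data, it gives the other terms.

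\emph{Unequal profiles.} Let $u$ be the difference of two solutions. Its flexural averages vanish, so $\bar u=0$ and $d=0$. Equation~\eqref{eq.inversion} then gives $\|u_{\rm even}\|\leq5.2\,\|u_{\rm odd}\|$. The torsional averages of $r(x)u(x)$ also vanish, for some function $r$ with values in $[r_-,r_+]$. The product $ru$ is therefore even, which implies pointwise
\begin{equation}
|u_{\rm odd}|\leq\frac{r_+-r_-}{r_++r_-}\,|u_{\rm even}| .
\end{equation}
As $5.2\times0.47/2.47<1$, the two inequalities force $u=0$.

\emph{Sum rule.} For regular $g$ we have $\hat g_l=O(l^{-2})$. The cosine series converges absolutely, and $g(0)-g(1)=4\sum_me_m$. Equation~\eqref{eq.inversion} can be written
\begin{equation}
\frac{\beta_j\hat g_{2j}}{4s_j}=\sum_nd_n+\sum_n\frac{\alpha_n^4d_n}{\beta_j^4-\alpha_n^4}-\sum_m\frac{2\beta_j^4e_m}{\beta_j^4+4\gamma_m^4}.
\end{equation}
Let $j\to\infty$. The left-hand side tends to zero, and the last sum tends to $2\sum_me_m$ by dominated convergence. By Eq.~\eqref{eq.decay}, the middle sum is bounded by a constant times $V\sum_n|\beta_j^2-\alpha_n^2|^{-1}$. This is $O(j^{-1}\ln j)$ because $|\alpha_n-\gamma_n|<0.31$. Hence $\sum_nd_n=2\sum_me_m$, which completes the proof of Eq.~\eqref{eq.trace}.

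\end{document}
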